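\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\h}{{\sf h}}
\newcommand{\Hh}{{\sf H}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Test}{{\rm Test}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\loc}{{\rm loc}}
\newcommand{\bs}{{\rm bs}}
\newcommand{\WC}{W^{1,2}_C}
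\newcommand{\HC}{H^{1,2}_C}
\newcommand{\HH}{H^{1,2}_H}
\newcommand{\A}{\mathcal A}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Haus}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{$H=W$ for Hessians and covariant derivatives\\ in the nonsmooth setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the two versions of Gigli's second order Sobolev spaces on $\RCD$ spaces: the `$W$' one, defined through integration by parts, and the `$H$' one, defined as closure of test objects. We prove that:
\begin{itemize}
\item[i)] On a non-collapsed $\RCD(K,n)$ space each of the identities $H^{2,2}=W^{2,2}$ and $H^{1,2}_C=W^{1,2}_C$ holds if and only if the boundary is empty. In general, the `$H$' spaces are singled out by the vanishing of the normal component at the boundary.
\item[ii)] On every $\RCD(K,N)$ space the covariant derivative is compatible with the metric on the whole of $W^{1,2}_C$, and $H^{1,2}_C$ consists of the fields that are tangent to the space outside a set of zero capacity.
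\end{itemize}
The main tool is a pointwise estimate for the commutator between the heat flow and a Sobolev vector field.
\end{abstract}

\tableofcontents

\section{Introduction}

On a complete Riemannian manifold, a vector field that belongs to $L^2$ together with its distributional covariant derivative is a limit, in the corresponding norm, of smooth fields with compact support. If the Ricci curvature is bounded from below, the same is true for $W^{2,2}$ functions, and these form exactly the domain of the Laplacian. Since \cite{MS}, statements of this kind go under the name `$H=W$'. They are what allows one to prove an inequality such as Bochner's for smooth objects and then apply it to weak ones.

\bigskip

On $\RCD$ spaces a second order calculus has been built by Gigli \cite{G18}. There the spaces $W^{2,2}(\X)$ and $\WC(T\X)$ are defined via integration by parts, while $H^{2,2}(\X)$ and $\HC(T\X)$ are the closures of test functions and test vector fields. Limiting and slicing procedures naturally produce elements of the `$W$' spaces, but most calculus rules are available only in the `$H$' ones. For instance, the formula for $\d\la v,w\ra$ is proved in \cite{G18} only when one of the two fields is in $\HC$. Whether the two versions agree was left open in \cite{G18}, and this is why Gigli and Rigoni \cite{GR} have to treat them separately in their study of product spaces.

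There is one evident obstruction: on $[0,1]$ test functions satisfy the Neumann condition, so that $f(x)=x$ is in $W^{2,2}$ and not in $H^{2,2}$. We show that for non-collapsed spaces there is no other. More precisely:
\begin{itemize}
\item[i)] If $(\X,\sfd,\Haus^n)$ is an $\RCD(K,n)$ space, then
\begin{equation}\label{eq:main}
\HC(T\X)=\WC(T\X)\quad\Longleftrightarrow\quad H^{2,2}(\X)=W^{2,2}(\X)\quad\Longleftrightarrow\quad\partial\X=\emptyset
\end{equation}
(Theorem \ref{thm:main}). With or without boundary, $v\in\WC(T\X)$ is a limit of test vector fields if and only if it has divergence in $L^2$, and this happens if and only if its normal component vanishes on $\partial\X$ (Theorems \ref{thm:div} and \ref{thm:GG}).
\item[ii)] On any $\RCD(K,N)$ space with $N<\infty$, possibly collapsed, we have
\[
\d\la v,w\ra=\la\nabla_\cdot v,w\ra+\la v,\nabla_\cdot w\ra\qquad\text{for all }v,w\in\WC(T\X)
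\]
(Theorem \ref{thm:kato}). Moreover, membership in $\HC(T\X)$ is a pointwise condition, to be checked outside a set of zero capacity (Theorem \ref{thm:tangent}).
\end{itemize}
We do not obtain a geometric criterion like \eqref{eq:main} for collapsed spaces; see Remark \ref{rem:open}.

The closest earlier results we know of are those of Honda \cite{Ho17} on non-collapsed limits of manifolds with two-sided Ricci bounds, where the regular set is an open $C^{1,\alpha}$ manifold. It is also known that on non-collapsed spaces $H^{2,2}(\X)=D(\Delta)$, as a consequence of $\Delta=\tr\Hess$ \cite{Han,DPG}; this concerns the `$H$' side only. For recent work on Gauss--Green formulas and on bi-Lipschitz charts in this setting see \cite{Hu,OAI}; neither is used here.

Under a mere lower Ricci bound there is no smooth part on which to mollify, and the gradients of test functions may fail to span the tangent space on a dense set. We show that this set is negligible in codimension one, but we do not prove that it has zero capacity, so we cannot simply cut it out. We prove instead that, at quasi every point, a field with divergence does not point in a direction missed by test functions. This rests on a pointwise version of the commutator estimate of Ambrosio and Trevisan \cite{AT} (compare also \cite{BS}), combined with the Hessian estimate of Cheeger and Colding on almost cones \cite{CC}. An induction on the number of available directions, in the spirit of spectral synthesis in Sobolev spaces \cite{AH}, then gives the approximation. When $\partial\X\ne\emptyset$, the same commutator estimate shows that the on-diagonal heat kernel provides cut-off functions at the boundary with bounded tangential derivatives. These yield $W^{2,2}$ functions that violate the Neumann condition.

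\section{Notation and preliminary results}

Throughout, $(\X,\sfd,\mm)$ is an $\RCD(K,N)$ space with $N<\infty$ and full support, not reduced to a point. With no loss of generality $K<0$. We denote by $n$ the dimension of the tangent module \cite{BS}, and by $\Reg$ the set, of full measure, of points whose only tangent is $\R^n$. Unless otherwise stated, $C$ depends only on $K,N$. Integrals with no measure indicated are with respect to $\mm$, and norms of tensors are Hilbert--Schmidt norms.

\subsection{Reminders about calculus on $\RCD$ spaces}

The material of this section is taken from \cite{G18}. We write $\h_t$ for the heat flow and $\Lip_\bs(\X)$ for the Lipschitz functions with bounded support, and we put $v(f):=\la v,\nabla f\ra$ and
\[
\A:=W^{1,2}(\X)\cap L^\infty(\X),\qquad \Test(\X):=\{f\in\A\cap D(\Delta):|\nabla f|\in L^\infty,\ \Delta f\in W^{1,2}(\X)\}.
\]
We have $\h_t(L^2\cap L^\infty)\subset\Test(\X)$, and $\la\nabla f,\nabla g\ra\in\A$ for test functions $f,g$. For $r<r'$ there is a test function $\zeta$ with values in $[0,1]$, equal to $1$ on $B_r(x)$ and supported in $B_{r'}(x)$, such that $|\nabla\zeta|+|\Delta\zeta|\le C(K,N,r,r')$ \cite{AMS,MN}. For such $\zeta$ and $f\in\Test(\X)$, Bochner's inequality reads
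\begin{equation}\label{eq:bochner}
\int\zeta|\Hess f|^2\le\int\tfrac12\Delta\zeta\,|\nabla f|^2-\zeta\la\nabla f,\nabla\Delta f\ra-K\zeta|\nabla f|^2 .
\end{equation}

The space $\WC=\WC(T\X)$ consists of those $v\in L^2(T\X)$ for which there is a tensor $\nabla v\in L^2$ with
\begin{equation}\label{eq:defW}
\int h\la\nabla_{\nabla g}v,\nabla f\ra=-\int\big(v(f)\,\dv(h\nabla g)+h\,\Hess f(v,\nabla g)\big)\qquad\forall f,g,h\in\Test(\X).
\end{equation}
Test vector fields are finite sums $\sum h_i\nabla g_i$ with $h_i,g_i\in\Test(\X)$, and $\HC$ is their closure in $\WC$. A function $f\in W^{1,2}(\X)$ is in $W^{2,2}(\X)$ if and only if $\nabla f\in\WC$; for the `if', symmetrize \eqref{eq:defW} to get the definition of the Hessian. The space $H^{2,2}(\X)$ is the closure of $\Test(\X)$ in $W^{2,2}(\X)$. It contains $D(\Delta)$, and $\nabla f\in\HC$ for $f\in H^{2,2}(\X)$.

Approximating $h$ by $\h_th$ one sees that \eqref{eq:defW} holds for $h\in\A$, and that $h\nabla g\in\HC$ for $h\in\A$ and $g\in\Test(\X)$. The first fact gives
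\begin{equation}\label{eq:leib}
\varphi\in\R+\A,\ \ v\in\WC,\ \ |v||\nabla\varphi|\in L^2\quad\Longrightarrow\quad\varphi v\in\WC,\ \ \nabla(\varphi v)=\nabla\varphi\otimes v+\varphi\nabla v .
\end{equation}

We write $v\in D({\rm div})$ if $v$ and $\dv v$ are in $L^2$. Let $\curl v$ be the difference between $\nabla v$ and its transpose. Test vector fields satisfy $|\nabla|w||\le|\nabla w|$ and
\begin{equation}\label{eq:gaffney}
\int|\nabla w|^2\le\int\tfrac12|\curl w|^2+(\dv w)^2-K|w|^2 .
\end{equation}
Their completion with respect to the right hand side is $\HH\subset\HC\cap D({\rm div})$. The Hodge heat flow $\Hh_t$ is a self-adjoint semigroup on $L^2(T\X)$, it takes values in $\HH$ for $t>0$, and
\begin{equation}\label{eq:hodge}
\Hh_t\nabla f=\nabla\h_tf,\qquad|\Hh_tw|^2\le e^{-2Kt}\h_t(|w|^2).
\end{equation}

\subsection{Heat kernel, capacity and geodesics}

By the two-sided Gaussian estimates of \cite{JLZ} (see also \cite{AHPT} for the time derivative), for $t\le1$ the heat kernel satisfies
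\begin{equation}\label{eq:gauss}
p_t+\sqrt t\,|\nabla p_t|+t|\partial_tp_t|\le Cp_{2t},\qquad p_{2t}(x,y)\le\frac{C}{\mm(B_{\sqrt t}(x))}e^{-\sfd^2(x,y)/10t}.
\end{equation}
In particular $\h_tg$ is locally Lipschitz for $g\in L^2$. Also, for $t\le 1$ and $\varphi\in\A$ Lipschitz,
\begin{equation}\label{eq:heat}
|\h_tg|+\sqrt t\,|\nabla\h_tg|\le C\h_{2t}|g|,\qquad|\nabla\h_t\varphi|+\sqrt t\,|\Delta\h_t\varphi|\le C\Lip(\varphi).
\end{equation}

A set is \emph{polar} if its $W^{1,2}$-capacity is zero, and `q.e.' means outside a polar set. Functions in $W^{1,2}_\loc$ are always identified with their quasi-continuous representatives. We use the following standard facts \cite{BB,KL}. Quasi every point is a Lebesgue point, a.e.\ inequalities between such functions hold q.e., and $W^{1,2}$-convergence implies q.e.\ convergence along a subsequence. Moreover:
\begin{itemize}
\item[(C)] Given countably many Sobolev functions, a polar set and $\delta>0$, there are an open set $O$ containing the polar set and $e\in\A$ with $0\le e\le1$, such that $e=1$ a.e.\ on $O$, $\|e\|_{W^{1,2}}<\delta$, and the given functions are continuous on $\X\setminus O$.
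\end{itemize}

Let $\Haus^h_\sigma(E)$ be the infimum of $\sum_i\mm(B_{r_i}(x_i))/r_i$ over the countable coverings of $E$ by balls with radii $r_i\le\sigma$. By the doubling property, $\Haus^h_\sigma\le C\Haus^h_{10\sigma}$ for $\sigma\le1$. We say that $E$ is \emph{$h$-null} if $\Haus^h_\sigma(E)=0$ for all small $\sigma$. Polar sets are $h$-null \cite{BPS}.

For a.e.\ pair $(x,y)$ there is only one geodesic $\gamma_{xy}$ from $x$ to $y$ \cite{GRS}, and
\begin{equation}\label{eq:deng}
\gamma_{xy}\subset\Reg\qquad\text{for }\mm\otimes\mm\text{-a.e. }(x,y).
\end{equation}
This is due to Deng \cite{De}, after Colding and Naber \cite{CN}. We also have the segment inequality \cite{CC,De}: for $G\ge0$ Borel and $B=B_r(z)$ with $r\le R$,
\begin{equation}\label{eq:segment}
\int_{B\times B}\Big(\int_{\gamma_{xy}}G\,\d s\Big)\d\mm(x)\,\d\mm(y)\le C(K,N,R)\,r\,\mm(B)\int_{B_{2r}(z)}G .
\end{equation}

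Finally, a harmonic map $u:B_r(x)\to\R^k$ is \emph{$\delta$-splitting} if $|\nabla u_a|\le C$ and
\[
\fint_{B_r(x)}r^2|\Hess u_a|^2+|\la\nabla u_a,\nabla u_b\ra-\delta_{ab}|\le\delta\qquad\forall a,b .
\]
If all the tangents at $x$ split off $\R^k$, then for each $\delta>0$ such a map exists for all sufficiently small $r$ \cite{BPS,BNS}.

\subsection{Functions with integrable gradient}

If $v\in\WC$ is unbounded, the gradient of $v(f)$ need not be in $L^2$. We thus say that $a\in H^{1,1}_\loc$ if there are locally Lipschitz functions $a_k\to a$ in $L^1_\loc$ whose gradients converge in $L^1_\loc(T\X)$; the limit is denoted by $\nabla a$. This class contains $W^{1,2}_\loc$. By approximation it enjoys the chain rule and locality, and the Leibniz rule holds for the product of $a\in H^{1,1}_\loc\cap L^2_\loc$ with an element of $\A$ (cf.\ \cite[Section 3.3]{G18}).

\begin{lemma}\label{le:weak}
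Let $a\in L^2(\X)$ and $\Xi\in L^1(T\X)+L^2(T\X)$ be such that
\begin{equation}\label{eq:weak}
-\int a\,\dv w=\int\la\Xi,w\ra
\end{equation}
for every test vector field $w$. Then $a\in H^{1,1}_\loc$ and $\nabla a=\Xi$. If $\Xi\in L^2(T\X)$, then $a\in W^{1,2}(\X)$.
\end{lemma}
\begin{proof}
As for \eqref{eq:defW}, the identity \eqref{eq:weak} extends to $w=h\nabla g$ with $h\in\A$. Let $w\in\HH$ with $\|w\|_\infty<M$, let $w_k\to w$ in $\HH$ be test vector fields, and put $\theta_k:=\min\{1,M/|w_k|\}$. Then \eqref{eq:weak} holds for $\theta_kw_k$. These fields are uniformly bounded and converge to $w$ in $L^2$, and $|w_k(\theta_k)|\le|\nabla w_k|\,1_{\{|w_k|>M\}}\to0$ in $L^2$. Hence \eqref{eq:weak} holds for $w$.

By \eqref{eq:hodge} we can take $w=\Hh_tZ$ with $Z\in L^2\cap L^\infty(T\X)$, and we get
\[
\int\la\nabla\h_ta,Z\ra=-\int a\,\dv\Hh_tZ=\int\la\Xi,\Hh_tZ\ra .
\]
By \eqref{eq:hodge} and duality, $\Hh_t$ has norm at most $e^{-Kt}$ on $L^1(T\X)$. Together with the strong continuity in $L^2$, this gives strong continuity in $L^1$. Therefore $\nabla\h_ta=\Hh_t\Xi\to\Xi$ in $L^1+L^2$ as $t\downarrow0$, and in $L^2$ if $\Xi\in L^2$.
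\end{proof}

Applying the lemma to \eqref{eq:defW} we see that for $v\in\WC$ and $f\in\Test(\X)$
\begin{equation}\label{eq:vf}
v(f)\in H^{1,1}_\loc,\qquad\d(v(f))=\la\nabla_\cdot v,\nabla f\ra+\Hess f(v,\cdot),
\end{equation}
and that $v(f)\in\A$ if $v$ is bounded. By locality, $\nabla v=0$ a.e.\ on $\{v=0\}$.

\section{Sobolev vector fields on $\RCD(K,N)$ spaces}

\subsection{Where test functions provide coordinates}

For $I=(g_1,\dots,g_k)\in\Test(\X)^k$ let $\Gamma_I:=(\la\nabla g_i,\nabla g_j\ra)_{ij}$ and $J_I:=\det\Gamma_I\in\A$. Since $W^{1,2}(\X)$ is separable, there is a countable set $\mathcal I_k\subset\Test(\X)^k$ such that every $J_I$ is a $W^{1,2}$-limit of functions $J_{I'}$ with $I'\in\mathcal I_k$. We put
\[
\Omega_k:=\bigcup_{I\in\mathcal I_k}\{J_I>0\}.
\]
Then $\{J_I>0\}\subset\Omega_k$ up to a polar set for \emph{every} $I\in\Test(\X)^k$, and $\Omega_{n+1}$ is polar. We start by showing that $\Omega_n$ is large; estimates of this type are familiar from \cite{BPS,BNS}.

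\begin{lemma}\label{le:content}
Let $r\le1$ and let $u:B_{4r}(y)\to\R^k$ be $\delta$-splitting, with $\delta\le\delta(K,N)$. Then there is a $k$-tuple $I$ of test functions supported in $B_{3r}(y)$ such that
\[
\Haus^h_r\big(B_r(y)\cap\{J_I=0\}\big)\le C\delta\,\mm(B_r(y))/r .
\]
\end{lemma}
\begin{proof}
Let $I:=(\zeta u_1,\dots,\zeta u_k)$, where $\zeta$ is a test cut-off function equal to $1$ on $B_{2r}(y)$ and supported in $B_{3r}(y)$. Then
\[
\fint_{B_{2r}(y)}|1-J_I|+r^2|\nabla J_I|^2\le C\delta .
\]
Let $x\in B_r(y)$ be a Lebesgue point with $J_I(x)=0$, and put $s_j:=2^{-j}r$. If $\delta$ is small, the average of $J_I$ on $B_r(x)$ is at least $1/2$, so by the Poincar\'e inequality
\[
\frac12\le C\sum_{j\ge0}s_j\Big(\fint_{B_{s_j}(x)}|\nabla J_I|^2\Big)^{1/2}.
\]
For some $j$ the $j$-th addend is at least $2^{-j/2}/C$, that is, $\mm(B_{s_j}(x))/s_j\le Cr\int_{B_{s_j}(x)}|\nabla J_I|^2$. The conclusion follows from Vitali's covering lemma, since the set of non-Lebesgue points is $h$-null.
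\end{proof}

\begin{proposition}\label{prop:null}
The set $\Reg\setminus\Omega_n$ is $h$-null.
\end{proposition}
\begin{proof}
Fix $\delta>0$. The set $\Reg\setminus\Omega_n$ is a countable union of bounded sets $E$ with the following property: for some $r_0\in(0,1)$ there is a $\delta$-splitting map $B_{4r}(y)\to\R^n$ for all $y\in E$ and $r\le r_0$. Let $\sigma\le r_0/2$ and cover $E$ with balls of radii $r_i\le\sigma$ that meet $E$. Each of them is contained in a ball $B_{2r_i}(y_i)$ with $y_i\in E$, to which Lemma \ref{le:content} applies. Hence
\[
\Haus^h_\sigma(E)\le C\Haus^h_{2\sigma}(E)\le C\delta\,\Haus^h_\sigma(E).
\]
As $E$ is totally bounded, $\Haus^h_\sigma(E)<\infty$. Choosing $\delta$ with $C\delta<1$ we get $\Haus^h_\sigma(E)=0$.
\end{proof}

We say that $\theta\in\A$ is \emph{subordinate} to $I$ if $\theta=0$ a.e.\ on $\{J_I<\eps\}$ for some $\eps>0$. Two elementary remarks will be useful.
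\begin{itemize}
\item[(P1)] If $\theta$ is subordinate to $I=(g_1,\dots,g_k)$ and $v\in\WC$ is bounded, the orthogonal projection of $\theta v$ on the span of the $\nabla g_i$ is
\[
P_I(\theta v)=\sum_ic_i\nabla g_i,\qquad c_i:=\theta\sum_j(\Gamma_I^{-1})_{ij}\,v(g_j)\in\A .
\]
In particular $P_I(\theta v)\in\HC$. If $k=n$, then $P_I(\theta v)=\theta v$.
\item[(P2)] Let $Q\subset\Omega_k$ be compact, and suppose that the restriction of $J_I$ to $Q$ is continuous for all $I\in\mathcal I_k$. Then there are finitely many $\theta_j\in\A$, each subordinate to some $I_j\in\mathcal I_k$, with $\sum_j\theta_j=1$ on $Q$. Indeed, by compactness $\max_{j\le l}J_{I_j}\ge2\eps>0$ on $Q$ for suitable $I_1,\dots,I_l$, and one takes $\theta_j:=(J_{I_j}-\eps)^+/\max\{\eps,\sum_i(J_{I_i}-\eps)^+\}$.
\end{itemize}

\subsection{Compatibility with the metric}

The complement of $\Omega_n$ need not be $h$-null, as the boundary of an interval shows. Still, it is removable for Sobolev functions, because geodesics avoid it.

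\begin{lemma}\label{le:glue}
Let $(\lambda_j)\subset W^{1,2}_\loc$ be such that $\Reg\setminus\bigcup_j\{\lambda_j>0\}$ is $h$-null. Let $u,G\in L^2(\X)$ and $u_j\in H^{1,1}_\loc$ satisfy $u=u_j$ and $|\nabla u_j|\le G$ a.e.\ on $\{\lambda_j>0\}$, for each $j$. Then $u\in W^{1,2}(\X)$, and $\nabla u=\nabla u_j$ a.e.\ on $\{\lambda_j>0\}$.
\end{lemma}
\begin{proof}
We first observe that $\gamma_{xy}$ misses a given $h$-null set for a.e.\ $(x,y)$. Indeed, cover the set with balls $B_{r_i}(x_i)$ such that $r_i\le\sigma$ and $\sum_i\mm(B_{r_i}(x_i))/r_i\le\eps$. The function $\sum_ir_i^{-1}1_{B_{2r_i}(x_i)}$ has $L^1$-norm at most $C\eps$, and its integral is at least $1$ along any geodesic of length at least $\sigma$ that meets the set. Now use \eqref{eq:segment} and let $\eps\downarrow0$, then $\sigma\downarrow0$.

For each $j$, approximate $u_j$ in $H^{1,1}_\loc$ and $\lambda_j$ in $W^{1,2}_\loc$ by locally Lipschitz functions, so fast that the norms of the consecutive differences are summable on bounded sets. Then the approximations converge a.e.\ to $u_j$ and q.e.\ to $\lambda_j$. Recall that the slope of a locally Lipschitz function equals the norm of its gradient a.e.\ \cite{Ch}. Thus by \eqref{eq:segment}, \eqref{eq:deng} and the first observation, for a.e.\ $(x,y)$ the curve $\gamma=\gamma_{xy}$, parametrized by arc length, has the following properties:
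\begin{itemize}
\item[-] the functions $\lambda_j\circ\gamma$ are continuous, and the sets $\{\lambda_j\circ\gamma>0\}$ cover the domain of $\gamma$;
\item[-] $u_j\circ\gamma$ agrees a.e.\ and at the endpoints with an absolutely continuous function whose derivative is bounded by $|\nabla u_j|\circ\gamma$;
\item[-] on $\{\lambda_j\circ\gamma>0\}$ we have $u\circ\gamma=u_j\circ\gamma$ a.e.\ and at the endpoints, and $|\nabla u_j|\circ\gamma\le G\circ\gamma$ a.e.
\end{itemize}
The absolutely continuous functions glue together, whence $|u(x)-u(y)|\le\int_{\gamma_{xy}}G\,\d s$. By \eqref{eq:segment} it follows that $\fint_{B_r}|u-\fint_{B_r}u|\le Cr\fint_{B_{2r}}G$ on all balls of radius $r\le1$. Hence the discrete convolutions of $u$ at scale $r$ are bounded in $W^{1,2}(\X)$ as $r\downarrow0$, and $u\in W^{1,2}(\X)$. The last claim follows from locality.
\end{proof}

\begin{theorem}\label{thm:kato}
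Let $\X$ be an $\RCD(K,N)$ space with $N<\infty$ and let $v,w\in\WC$. Then $|v|\in W^{1,2}(\X)$ with $|\nabla|v||\le|\nabla v|$, and $\la v,w\ra\in H^{1,1}_\loc$ with
\[
\d\la v,w\ra=\la\nabla_\cdot v,w\ra+\la v,\nabla_\cdot w\ra .
\]
\end{theorem}
\begin{proof}
Fix $I=(g_1,\dots,g_n)\in\mathcal I_n$ and a rational $\eps>0$. Let $\vartheta$ be smooth, equal to $0$ below $\eps/2$ and to $1$ above $\eps$. The entries of $A:=\vartheta(J_I)\Gamma_I^{-1/2}$ are in $\A$, and the fields $e_i:=\sum_jA_{ij}\nabla g_j$ form an orthonormal basis a.e.\ on $\{J_I>\eps\}$. By \eqref{eq:vf} and the Leibniz rule, $b_i:=\la v,e_i\ra$ is in $H^{1,1}_\loc$ with
\[
\d b_i=\la\nabla_\cdot v,e_i\ra+\la v,\nabla_\cdot e_i\ra .
\]
The same formula with $e_j$ in place of $v$, together with locality, shows that $\la e_j,\nabla_\cdot e_i\ra$ is skew-symmetric in $i,j$ on $\{J_I>\eps\}$. So, with $b=(b_1,\dots,b_n)$, on this set we have $|b|=|v|$ and
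\[
|b|\,\d|b|=\sum_ib_i\,\d b_i=\la\nabla_\cdot v,v\ra+\sum_{i,j}b_ib_j\la e_j,\nabla_\cdot e_i\ra=\la\nabla_\cdot v,v\ra .
\]
By Proposition \ref{prop:null} we can apply Lemma \ref{le:glue} to the countably many functions $J_I-\eps$, with $u=|v|$ and $G=|\nabla v|$. We obtain $|v|\in W^{1,2}(\X)$ and $|v|\,\d|v|=\la\nabla_\cdot v,v\ra$, and we conclude by polarization.
\end{proof}

For $v\in\WC$ and $M>0$ put $v^M:=\min\{1,M/|v|\}\,v$. By Theorem \ref{thm:kato} and \eqref{eq:leib} we have $v^M\in\WC$. Recalling that $\nabla v=0$ on $\{v=0\}$, dominated convergence gives
\begin{equation}\label{eq:trunc}
v^M\to v\ \text{ as }M\uparrow\infty,\qquad v^M\to0\ \text{ as }M\downarrow0,\qquad\text{in }\WC .
\end{equation}
Moreover, if $v\in D({\rm div})$ then $v^M\in D({\rm div})$.

\subsection{From tangency to approximation}

By Theorem \ref{thm:kato}, the norm of a field in $\WC$ is defined quasi everywhere. The following definition therefore makes sense.

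\begin{definition}
A bounded field $z\in\WC$ is \emph{visible} if the following holds: whenever $E\subset\X$ is such that, for each $f\in\Test(\X)$, $z(f)=0$ q.e.\ on $E$, we have $|z|=0$ q.e.\ on $E$.
\end{definition}

\begin{proposition}\label{prop:synth}
Let $\mathcal V$ be a vector space of visible fields that contains the gradients of test functions and is stable under multiplication by $\A$. Then $\mathcal V\subset\HC$.
\end{proposition}
\begin{proof}
Put $\Omega_0:=\X$. We prove the following claim by downward induction on $k=n+1,\dots,0$:
\begin{center}
if $v\in\mathcal V$ and $|v|=0$ q.e.\ outside $\Omega_k$, then $v\in\HC$.
\end{center}
It is trivial for $k=n+1$, and for $k=0$ it is the statement. Assume it for $k+1$.

If $k=0$, we have $v(f)^2\le\|v\|_\infty^2J_{(f)}$ for every test function $f$. So $v(f)=0$ q.e.\ outside $\Omega_1$, and we conclude because $v$ is visible. From now on let $k\ge1$.

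\smallskip
\noindent\emph{Step 1: if $v\in\mathcal V$ and $\theta$ is subordinate to a $k$-tuple $I$, then $\theta v\in\HC$.}
By (P1), the field $z:=\theta v-P_I(\theta v)$ is in $\mathcal V$. It is orthogonal to the gradients of the functions in $I$ and vanishes a.e.\ on $\{J_I<\eps\}$ for some $\eps>0$. For $f\in\Test(\X)$, the squared length of the component of $\nabla f$ orthogonal to those gradients is $J_{(I,f)}/J_I$. Hence
\[
\eps\,z(f)^2\le\|z\|_\infty^2J_{(I,f)}
\]
a.e., and thus q.e. It follows that $z(f)=0$ q.e.\ outside $\Omega_{k+1}$. As $z$ is visible, the same holds for $|z|$, and $z\in\HC$ by induction. Since $P_I(\theta v)\in\HC$, we get $\theta v\in\HC$.

\smallskip
\noindent\emph{Step 2: conclusion.}
Let $v\in\mathcal V$ with $|v|=0$ q.e.\ outside $\Omega_k$. Multiplying by cut-off functions we can assume that $v=0$ outside a closed ball $B$. By \eqref{eq:trunc} it suffices to show that for each $\sigma>0$ the field $v_\sigma:=v-v^\sigma=(1-\sigma/|v|)^+v\in\mathcal V$ is in $\HC$.

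Apply (C) to $|v|$, to the functions $J_I$ with $I\in\mathcal I_k$, and to the polar set $\{|v|>0\}\setminus\Omega_k$. Then $Q:=(B\cap\{|v|\ge\sigma\})\setminus O$ is a compact subset of $\Omega_k$. With $\theta_j$ given by (P2) we have $(1-e)v_\sigma=\sum_j\theta_j(1-e)v_\sigma$ a.e., and this field is in $\HC$ by Step 1. As $v_\sigma$ is bounded, \eqref{eq:leib} and dominated convergence give $ev_\sigma\to0$ in $\WC$ when $\delta\downarrow0$. Hence $v_\sigma\in\HC$.
\end{proof}

We call $v\in\WC$ \emph{tangent} if there is a sequence $(w_j)$ of test vector fields such that $\inf_j|v-w_j|=0$ q.e. This expresses the fact that $v$ takes values in the capacitary tangent module of Debin, Gigli and Pasqualetto \cite{DGP}.

\begin{theorem}\label{thm:tangent}
Let $\X$ be an $\RCD(K,N)$ space with $N<\infty$. A field $v\in\WC$ belongs to $\HC$ if and only if it is tangent.
\end{theorem}
\begin{proof}
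If $w_j\to v$ in $\WC$, then $|v-w_j|\to0$ in $W^{1,2}(\X)$ by Theorem \ref{thm:kato}, hence q.e.\ along a subsequence. This proves the `only if'. By the triangle inequality, it also shows that in the definition of tangent field we can allow $w_j\in\HC$.

Consequently, bounded tangent fields form a vector space $\mathcal V$ that is stable under multiplication by $\A$ and contains the gradients of test functions, and $v^M\in\mathcal V$ whenever $v$ is tangent. Let $z\in\mathcal V$ satisfy $z(f)=0$ q.e.\ on $E$ for each test function $f$. For every test vector field $w$ we then have $|z-w|^2=|z|^2+|w|^2\ge|z|^2$ q.e.\ on $E$, so $|z|=0$ q.e.\ on $E$. Thus $z$ is visible, and we conclude by Proposition \ref{prop:synth} and \eqref{eq:trunc}.
\end{proof}

\subsection{A pointwise commutator estimate}

For $v\in\WC\cap D({\rm div})$ and $t\in(0,1]$ we put
\[
G_v:=|\nabla v|+|\dv v|,\qquad U_t^v:=\int_0^t\big(s^{-1/2}+(t-s)^{-1/2}\big)\,\h_{2s}G_v\,\d s .
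\]

\begin{proposition}\label{prop:comm}
Let $v\in\WC\cap D({\rm div})$ be bounded and let $\varphi\in\A$ be Lipschitz. Then
\begin{equation}\label{eq:comm}
|v(\h_t\varphi)-\h_t(v(\varphi))|\le C\Lip(\varphi)\,U^v_t\qquad\text{a.e.}
\end{equation}
Moreover $\|U_t^v\|_{L^2}\le4\sqrt t\,\|G_v\|_{L^2}$, and $U^v_t\to0$ in $W^{1,2}(\X)$ as $t\downarrow0$.
\end{proposition}
\begin{proof}
Let $f,g\in\Test(\X)$ with $\Delta f$ bounded. By \eqref{eq:vf},
\[
\int\la\nabla_{\nabla g}v,\nabla f\ra+\la\nabla_{\nabla f}v,\nabla g\ra=-\int v(f)\Delta g+v(g)\Delta f+v(\la\nabla f,\nabla g\ra).
\]
Integrating by parts the last two terms we find
\begin{equation}\label{eq:comm2}
\int v(f)\Delta g-g\,v(\Delta f)=\int\dv v\,\big(g\Delta f+\la\nabla f,\nabla g\ra\big)-\la\nabla_{\nabla g}v,\nabla f\ra-\la\nabla_{\nabla f}v,\nabla g\ra .
\end{equation}
Now let $\xi\in L^2\cap L^\infty$ and $F(s):=\int\h_s\xi\;v(\h_{t-s}\varphi)$. The function $F$ is continuous on $[0,t]$. For $s\in(0,t)$, $F'(s)$ is the left hand side of \eqref{eq:comm2} with $g=\h_s\xi$ and $f=\h_{t-s}\varphi$. So by \eqref{eq:heat}
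\[
|F'(s)|\le C\Lip(\varphi)\big(s^{-1/2}+(t-s)^{-1/2}\big)\int G_v\,\h_{2s}|\xi| .
\]
Integrating in $s$ we get $|F(0)-F(t)|\le C\Lip(\varphi)\int|\xi|\,U^v_t$. As $\xi$ is arbitrary, this is \eqref{eq:comm}.

Finally, $U^v_t=\mu_t(-\Delta)G_v$ with $\mu_t(\lambda):=\int_0^t(s^{-1/2}+(t-s)^{-1/2})e^{-2s\lambda}\,\d s$. We have $\mu_t\le4\sqrt t$ and, splitting the integral at $t/2$, $\sqrt\lambda\,\mu_t(\lambda)\le C$. The remaining claims follow from the spectral theorem and dominated convergence.
\end{proof}

\section{Non-collapsed spaces}

\subsection{Basic material}

From now on $(\X,\sfd,\Haus^n)$ is an $\RCD(K,n)$ space. We assume $n\ge2$, the case of intervals and circles being elementary. Let $\mathcal S^k$ be the set of points where no tangent splits off $\R^{k+1}$. As in \cite{DPG}, the boundary $\partial\X$ is the closure of $\mathcal S^{n-1}\setminus\mathcal S^{n-2}$. We shall use the following facts.
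\begin{itemize}
\item[(N1)] At every point $\mm(B_r(x))/r^n$ has a finite positive limit as $r\downarrow0$, and this ratio is locally bounded from above and away from $0$ for $r\le1$. Moreover $\Reg\cap\partial\X=\emptyset$, and $\X\setminus(\Reg\cup\partial\X)\subset\mathcal S^{n-2}$ has Hausdorff dimension at most $n-2$, hence is $h$-null \cite{DPG}.
\item[(N2)] $\Delta f=\tr\Hess f$ for test functions \cite{Han,DPG}. Hence $H^{2,2}(\X)=D(\Delta)$ and $\HC=\HH$, and every $w\in\HC$ satisfies $\dv w=\tr\nabla w$ and \eqref{eq:gaffney}.
\item[(N3)] Let $p\in\mathcal S^{n-1}\setminus\mathcal S^{n-2}$. The only tangent at $p$ is the half-space. There is an open neighbourhood $U$ of $p$ such that $U\setminus\partial\X$ is homeomorphic to an open subset of $\R^n$, and $C^{-1}r^{n-1}\le\Haus^{n-1}(\partial\X\cap B_r(x))\le Cr^{n-1}$ for $x\in U\cap\partial\X$ and $r$ smaller than some $r_0>0$ \cite[Theorems 1.2 and 1.4]{BNS}.
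\item[(N4)] If $x\in\Reg$ and $\delta,r$ are small enough, a $\delta$-splitting map $B_{4r}(x)\to\R^n$ is injective on $B_r(x)$. This is the canonical Reifenberg theorem of \cite{CJN}; see \cite{BNS,HP} for $\RCD$ spaces.
\item[(N5)] Given finitely many Lipschitz functions, at a.e.\ point $y$ their blow-ups are linear functions on $\R^n$, whose gradients have the same scalar products as the original ones at $y$. For Lipschitz maps $f:\X\to\R^n$ the area formula holds, with Jacobian $|\d f_1\wedge\dots\wedge\d f_n|$ \cite{Ch,MN,GP,AK}.
\end{itemize}

\subsection{From the divergence to approximation}

Here we show that bounded fields in $\WC\cap D({\rm div})$ are visible. Non-collapsing enters through the following version of the Hessian estimate of \cite{CC}, whose short proof we include. We denote by $\sf g$ the metric tensor.

\begin{lemma}\label{le:cone}
Let $x\in\X$, $R\ge1$ and $r_k\downarrow0$, and let $\X_k$ be the space $(\X,\sfd/r_k)$ with its own measure $\Haus^n$. For large $k$ there are $\psi_k\in\Test(\X_k)$ such that, in $\X_k$,
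\[
|\nabla\psi_k|\le CR\qquad\text{and}\qquad\lim_{k\to\infty}\int_{B_{2R}(x)}|\Hess\psi_k-{\sf g}|^2=0 .
\]
\end{lemma}
\begin{proof}
All objects refer to $\X_k$, which is an $\RCD(Kr_k^2,n)$ space. Let $b:=\sfd^2(x,\cdot)/2$, so that $|\nabla b|^2=2b$. By Laplacian comparison \cite{G15}, $\mu_k:=n\mm-\boldsymbol\Delta b$ is a Radon measure with $\mu_k\ge-o(1)\mm$ on bounded sets. If $\Phi\ge0$ is smooth with compact support, (N1) gives, for some constant $c>0$,
\[
\int\Phi(b)\,\d\mu_k=\int n\Phi(b)+2b\Phi'(b)\ \longrightarrow\ c\int_{\R^n}\dv\big(\Phi(|y|^2/2)\,y\big)\,\d y=0 .
\]
Hence $|\mu_k|(B_s(x))\to0$ for every $s$.

Let $F$ be smooth on $[0,\infty)$, with $F(s)=s$ for $s\le8R^2$, $F(s)=0$ for $s\ge18R^2$, and $|F^{(j)}|\le CR^{2-2j}$ for $j\le3$. The function $q:=F(b)-nF'(b)-2bF''(b)$ is $CR$-Lipschitz and has bounded support. Put $\psi_k:=(1-\Delta)^{-1}q$. By the Bakry--\'Emery estimate, $\psi_k$ is a test function with $|\nabla\psi_k|\le CR$ for large $k$. The function $\xi_k:=F(b)-\psi_k$ is bounded uniformly in $k$ and solves $(1-\boldsymbol\Delta)\xi_k=F'(b)\mu_k$. Therefore
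\[
\|\xi_k\|^2_{W^{1,2}}=\int\xi_kF'(b)\,\d\mu_k\to0 .
\]
On $B_{4R}(x)$ we have $\psi_k=b-\xi_k$ and $\Delta\psi_k=n-\xi_k$. Let $\zeta$ be a test cut-off function equal to $1$ on $B_{2R}(x)$ and supported in $B_{3R}(x)$, with $\Delta\zeta$ bounded uniformly in $k$. By \eqref{eq:bochner},
\[
\int\zeta|\Hess\psi_k|^2\le\int b\,\Delta\zeta+o(1)=n\int\zeta+o(1).
\]
By (N2) we have $|\Hess\psi_k-{\sf g}|^2=|\Hess\psi_k|^2-2\Delta\psi_k+n$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:visible}
Every bounded $z\in\WC\cap D({\rm div})$ is visible.
\end{proposition}
\begin{proof}
Let $E$ be such that $z(f)=0$ q.e.\ on $E$ for each test function $f$, and write $G:=G_z$. By Proposition \ref{prop:comm} and Theorem \ref{thm:kato} there is a sequence $t_k\downarrow0$ such that $U^z_{t_k}\to0$ and $\h_{t_k}|z|^2\to|z|^2$ q.e.

\smallskip
\noindent\emph{Step 1: choice of the point.} We claim that q.e.\ $x\in E$ has the following properties:
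\begin{align}
&\Big|\int p_{t_k}(x,\cdot)\,z(\varphi)\Big|\le\eps_k\Lip(\varphi)\quad\text{for all }k\text{ and }\varphi\in\Lip_\bs(\X),\quad\text{where }\eps_k\to0,\label{eq:p1}\\
&\lim_{r\downarrow0}r^2\fint_{B_r(x)}G^2=0,\label{eq:p2}\\
&\lim_{k\to\infty}\int p_{t_k}(x,\cdot)|z|^2=|z|^2(x).\label{eq:p3}
\end{align}
Property \eqref{eq:p3} holds by the choice of $t_k$.

For fixed $\varphi$, the three functions in \eqref{eq:comm} are in $W^{1,2}(\X)$, so that inequality holds q.e. Also, $z(\h_{t_k}\varphi)=0$ q.e.\ on $E$. Thus for q.e.\ $x\in E$ the bound \eqref{eq:p1} holds, with $\eps_k:=CU^z_{t_k}(x)$, for all $\varphi$ in any given countable family. Take one that is uniformly dense among the $1$-Lipschitz functions supported in $\bar B_j(o)$, for each $j\in\N$ and a fixed $o\in\X$. The integral in \eqref{eq:p1} equals $-\int\varphi\,\dv(p_{t_k}(x,\cdot)z)$, so \eqref{eq:p1} extends to all $\varphi$.

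Let $E_\eps$ be the set where the upper limit in \eqref{eq:p2} exceeds $\eps$. For each small $\sigma>0$, Vitali's lemma gives disjoint balls $B_i$ with radii $r_i\le\sigma$ such that $\eps\,\mm(B_i)/r_i^2\le\int_{B_i}G^2$ and the balls $5B_i$ cover $E_\eps$. The capacity of $E_\eps$ is then at most $C\eps^{-1}\int_{\cup_iB_i}G^2$. This tends to $0$ with $\sigma$, because $\mm(\bigcup_iB_i)\le\sigma^2\eps^{-1}\int G^2$. So \eqref{eq:p2} holds q.e.

\smallskip
\noindent\emph{Step 2: at such a point $|z|(x)=0$.} Fix $R\ge1$ and apply Lemma \ref{le:cone} with $r_k=\sqrt{t_k}$. We work in $\X_k$, with $z$ rescaled so that its pointwise norm is unchanged. Let $p$ be the heat kernel of $\X_k$ at time $1$ centred at $x$. Properties \eqref{eq:p1} and \eqref{eq:p3} are scale invariant, and \eqref{eq:p2} says that the $L^2$-norms of $\nabla z$ and $\dv z$ on $B_{3R}(x)$ tend to $0$. By \eqref{eq:gauss} and (N1), $p$ and $|\nabla p|$ are bounded uniformly in $k$.

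Let $\eta$ be $\frac2R$-Lipschitz, with values in $[0,1]$, equal to $1$ on $B_R(x)$ and supported in $B_{2R}(x)$. Put
\[
\varphi_k:=\eta\,z(\psi_k).
\]
By \eqref{eq:vf} and Lemma \ref{le:cone}, the $L^\infty$ and $W^{1,2}$ norms of $\varphi_k$ are bounded, and $\nabla\varphi_k-\eta z-z(\psi_k)\nabla\eta$ tends to $0$ in $L^2$. Hence, using \eqref{eq:gauss},
\begin{equation}\label{eq:almost}
\Big|\int p|z|^2-\int p\,z(\varphi_k)\Big|\le C\|z\|_\infty^2\int_{\X_k\setminus B_R(x)}p+o(1)\le C\|z\|_\infty^2e^{-R^2/20}+o(1).
\end{equation}

We now show that $\int p\,z(\varphi_k)\to0$. Let $\eta'$ be a $\frac 2R$-Lipschitz cut-off function equal to $1$ on $B_{2R}(x)$ and supported in $B_{3R}(x)$. For $\tau\in(0,1)$ write
\[
\varphi_k=\eta'\h_\tau\varphi_k+\eta'(\varphi_k-\h_\tau\varphi_k).
\]
By \eqref{eq:heat} the Lipschitz constant of the first addend is bounded in $k$, so its contribution tends to $0$ by \eqref{eq:p1}. The contribution of the second is
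\[
-\int\eta'(\varphi_k-\h_\tau\varphi_k)\big(z(p)+p\,\dv z\big).
\]
This is $O(\sqrt\tau)$ uniformly in $k$, since $\|\varphi_k-\h_\tau\varphi_k\|_{L^2}\le\sqrt\tau\,\|\nabla\varphi_k\|_{L^2}$. Letting $k\to\infty$ and then $\tau\downarrow0$ proves the assertion.

By \eqref{eq:p3} and \eqref{eq:almost} we get $|z|^2(x)\le C\|z\|_\infty^2e^{-R^2/20}$, and $R$ is arbitrary.
\end{proof}

\begin{theorem}\label{thm:div}
Let $(\X,\sfd,\Haus^n)$ be an $\RCD(K,n)$ space. Then $\HC=\WC\cap D({\rm div})$.
\end{theorem}
\begin{proof}
The inclusion $\subset$ is part of (N2). The bounded fields in $\WC\cap D({\rm div})$ form a vector space that is stable under multiplication by $\A$ and contains the gradients of test functions. By Propositions \ref{prop:visible} and \ref{prop:synth} they belong to $\HC$. The general case follows from \eqref{eq:trunc}.
\end{proof}

\subsection{The Gauss--Green formula}

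For $v\in\WC$ consider the continuous linear functional
\[
N_v(\varphi):=\int v(\varphi)+\varphi\,\tr\nabla v,\qquad\varphi\in W^{1,2}(\X).
\]
In the smooth setting it is the integral over the boundary of $\varphi$ times the outer normal component of $v$. The next result justifies the same interpretation here. We write $\sfd_\partial$ for the distance from $\partial\X$.

\begin{theorem}\label{thm:GG}
Let $(\X,\sfd,\Haus^n)$ be an $\RCD(K,n)$ space. For $v\in\WC$ and $\varphi\in\Lip_\bs(\X)$ we have
\begin{equation}\label{eq:GG}
N_v(\varphi)=-\lim_{\eps\downarrow0}\frac1\eps\int_{\{\sfd_\partial<\eps\}}\varphi\,v(\sfd_\partial),
\end{equation}
the right hand side being $0$ if $\partial\X=\emptyset$. Moreover
\[
\HC=\{v\in\WC:N_v=0\},\qquad H^{2,2}(\X)=\{f\in W^{2,2}(\X):N_{\nabla f}=0\}.
\]
\end{theorem}
\begin{proof}
We first prove that $N_v(\varphi)=0$ if the support $Q$ of $\varphi$ does not meet $\partial\X$. By \eqref{eq:trunc} we can assume that $v$ is bounded.

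Given $\delta>0$, apply (C) to the functions $J_I$ with $I\in\mathcal I_n$. The set $Q\setminus(O\cup\Omega_n)$ is compact, and it is $h$-null by (N1) and Proposition \ref{prop:null}. Covering it with finitely many balls, we find an open neighbourhood $V$ of it and a Lipschitz function $e'$ with values in $[0,1]$, equal to $1$ on $V$, such that $\int e'+|\nabla e'|<\delta$. Let $\theta_j$ be given by (P2) for the compact set $Q\setminus(O\cup V)$, and put $\varphi_\delta:=\varphi(1-e)(1-e')$. Then $\varphi_\delta v=\sum_j\theta_j\varphi_\delta v$ is in $\HC$ by (P1), and it has compact support. So by \eqref{eq:leib} and (N2)
\[
N_v(\varphi_\delta)=\int\tr\nabla(\varphi_\delta v)=\int\dv(\varphi_\delta v)=0 .
\]
As $\delta\downarrow0$ we have $\varphi_\delta\to\varphi$ in $L^2$ and $\nabla\varphi_\delta\to\nabla\varphi$ in $L^1$. Since $v$ is bounded, $N_v(\varphi)=0$.

Now let $\varphi\in\Lip_\bs(\X)$ be arbitrary and $\chi:=\min\{1,\sfd_\partial/\eps\}$. The functions $\varphi(\chi-\sigma)^+$ converge to $\varphi\chi$ in $W^{1,2}(\X)$ as $\sigma\downarrow0$, so $N_v(\varphi\chi)=0$. Thus
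\[
N_v(\varphi)=\int(1-\chi)\big(v(\varphi)+\varphi\,\tr\nabla v\big)-\frac1\eps\int_{\{\sfd_\partial<\eps\}}\varphi\,v(\sfd_\partial),
\]
and \eqref{eq:GG} follows because $\mm(\partial\X)=0$.

Finally, $N_v=0$ means that $v\in D({\rm div})$ with $\dv v=\tr\nabla v$. So the last claims follow from Theorem \ref{thm:div} and (N2).
\end{proof}

\subsection{The boundary is an obstruction}

It remains to construct, when $\partial\X\ne\emptyset$, a vector field and a function with non-zero normal component. The natural candidate $\sfd_\partial$ is not in $W^{2,2}$ already for convex polygons. We use instead the cross product of $n-1$ gradients of test functions, which requires a local volume form. For spaces without boundary, global volume forms are constructed in \cite{HoO,BBP}; we prove the local statement that we need.

\begin{lemma}\label{le:orient}
Let $M\subset\X$ be an open set homeomorphic to an open subset of $\R^n$. Then there is an $n$-form $\omega$ with $|\omega|=1$ a.e.\ on $M$ and with the following property. For all $f_1,\dots,f_n\in\Test(\X)$, the function $a:=\omega(\nabla f_1,\dots,\nabla f_n)$ is in $W^{1,2}_\loc(M)$ and
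\begin{equation}\label{eq:da}
\d a(Z)=\sum_j\omega(\nabla f_1,\dots,\nabla_Z\nabla f_j,\dots,\nabla f_n).
\end{equation}
\end{lemma}
\begin{proof}
Orient $M$, so that the Brouwer degree of maps into $\R^n$ is defined. By (N4), each point of $\Reg\cap M$ is the centre of arbitrarily small balls $V\subset M$ that carry an injective Lipschitz map $u:V\to\R^n$ with $\d u_1\wedge\dots\wedge\d u_n\ne0$ on at least half of $V$. Changing the sign of $u_1$ if necessary, $u$ has local degree $+1$ throughout $V$. By the Lebesgue density theorem, $M$ is covered up to a null set by countably many disjoint Borel sets, each contained in such a ball and on which $\d u_1\wedge\dots\wedge\d u_n\ne0$. On each of them let $\omega$ be this form divided by its norm.

Let $f:\X\to\R^n$ be Lipschitz. By (N5), at a.e.\ point $y$ of one of these sets we have
\[
f(y')-f(y)=L\big(u(y')-u(y)\big)+o\big(|u(y')-u(y)|\big)\qquad\text{as }y'\to y,
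\]
where the matrix $L$ is determined by $\d f=L\,\d u$ at $y$. Hence for a.e.\ $y\in M$ with $\omega(\nabla f_1,\dots,\nabla f_n)(y)\ne0$, the point $y$ is isolated in its fibre and the local degree of $f$ at $y$ is the sign of that number.

Suppose that some $f_j$ has compact support in $M$, and let $D$ be an open neighbourhood of the support with compact closure in $M$. By the area formula,
\begin{equation}\label{eq:closed}
\int_D\omega(\nabla f_1,\dots,\nabla f_n)=\int_{\R^n}\deg(f,D,\xi)\,\d\xi=0 .
\end{equation}
Indeed $f(\partial D)\subset\{\xi_j=0\}$, so the degree is constant on each of the two half-spaces, and it vanishes there because $f(D)$ is bounded.

Now let $f_1,\dots,f_n$ be test functions, and define $Y_j$ by $\la Y_j,Z\ra=\omega(\nabla f_1,\dots,Z,\dots,\nabla f_n)$, with $Z$ in the $j$-th place. These fields are bounded, and they are divergence free in $M$ by \eqref{eq:closed}. By Cramer's rule $\sum_jY_j\otimes\nabla f_j=a\,{\sf g}$. So for $g\in\Test(\X)$ and $h$ Lipschitz with compact support in $M$ we have, using (N2),
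\[
\begin{split}
\int a\la\nabla g,\nabla h\ra&=\sum_j\int\la\nabla g,\nabla f_j\ra\,Y_j(h)=-\sum_j\int h\big(\Hess g(Y_j,\nabla f_j)+\Hess f_j(Y_j,\nabla g)\big)\\
&=-\int h\Big(a\Delta g+\sum_j\Hess f_j(Y_j,\nabla g)\Big).
\end{split}
\]
This is the weak form of \eqref{eq:da}. We conclude by applying Lemma \ref{le:weak} to the products of $a$ with Lipschitz functions compactly supported in $M$.
\end{proof}

Next we build cut-off functions at the boundary whose derivatives along tangent fields do not blow up.

\begin{lemma}\label{le:cutoff}
For small $t>0$ there are locally Lipschitz functions $\chi_t:\X\to[0,1]$ that vanish in a neighbourhood of $\partial\X$, converge to $1$ a.e.\ as $t\downarrow0$, and satisfy
\begin{equation}\label{eq:cutoff}
\sup_t\|w(\chi_t)\|_{L^2(B)}<\infty
\end{equation}
for every ball $B$ and every bounded $w\in\WC\cap D({\rm div})$.
\end{lemma}
\begin{proof}
Put $\rho_t(x):=(8\pi t)^{n/2}p_{2t}(x,x)$. By the convergence of volumes \cite{DPG} and of heat kernels \cite{AHT} under blow-up, as $t\downarrow0$ we have $\rho_t\to1$ on $\Reg$ and, by (N3), $\rho_t\to2$ on $\mathcal S^{n-1}\setminus\mathcal S^{n-2}$. The Baudoin--Garofalo inequality \cite{Ji} implies that $s\mapsto(e^{-2Ks/3}-1)^{n/2}p_s(x,x)$ is non-decreasing. So for $t\le t_0(K,n)$ we have $\rho_t\ge7/4$ on $\mathcal S^{n-1}\setminus\mathcal S^{n-2}$, and by continuity on $\partial\X$. We let $\chi_t:=\Theta(\rho_t)$, where $\Theta:\R\to[0,1]$ is smooth, equal to $1$ below $5/4$ and to $0$ above $3/2$. It remains to show that $\rho_t$ is locally Lipschitz and satisfies \eqref{eq:cutoff}. In the rest of the proof $C$ may also depend on $B$.

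By \eqref{eq:gauss}, the map $x\mapsto\Phi(x):=p_t(x,\cdot)\in L^2(\X)$ is locally Lipschitz. Fix $x_0\in B$ and put $\varphi:=\Phi(x_0)$. Then
\[
p_{2t}(x,x)=\|\Phi(x)\|_{L^2}^2=2\h_t\varphi(x)-\|\varphi\|_{L^2}^2+\|\Phi(x)-\varphi\|_{L^2}^2 ,
\]
and the slope of the last term tends to $0$ as $x\to x_0$. By \eqref{eq:gauss} and (N1) we have $\|\varphi\|_\infty+\sqrt t\,\Lip(\varphi)\le Ct^{-n/2}$. Hence Proposition \ref{prop:comm} gives
\[
|w(\h_t\varphi)|\le|\h_t(w(\varphi))|+Ct^{-(n+1)/2}U^w_t\qquad\text{a.e.}
\]
The function $\h_t(w(\varphi))$ is continuous, and
\[
|\h_t(w(\varphi))(x_0)|=\Big|\int\varphi\,w(\varphi)\Big|=\frac12\Big|\int\varphi^2\,\dv w\Big|\le Ct^{-n/2}\,\h_tG_w(x_0).
\]
As $\h_tG_w$ is continuous too, for each $\sigma>0$ we get
\[
|w(\rho_t)|\le C\big(\h_tG_w+t^{-1/2}U^w_t\big)+\sigma
\]
a.e.\ in a neighbourhood of $x_0$. Since $x_0$ is arbitrary, this holds a.e.\ on $B$, and then also with $\sigma=0$. By Proposition \ref{prop:comm} we conclude that $\|w(\rho_t)\|_{L^2(B)}\le C\|G_w\|_{L^2}$.
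\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $(\X,\sfd,\Haus^n)$ be an $\RCD(K,n)$ space, $n\ge2$.
\begin{itemize}
\item[i)] If $\partial\X=\emptyset$, then $\WC=\HC=\HH$ and $W^{2,2}(\X)=H^{2,2}(\X)=D(\Delta)$.
\item[ii)] If $\partial\X\ne\emptyset$, then $\HC$ has infinite codimension in $\WC$, and $H^{2,2}(\X)$ has infinite codimension in $W^{2,2}(\X)$.
\end{itemize}
\end{theorem}
\begin{proof}
Point $(i)$ follows from Theorem \ref{thm:GG} and (N2). For $(ii)$, let $p\in\mathcal S^{n-1}\setminus\mathcal S^{n-2}$, let $U$ be as in (N3), and let $\omega$ be given by Lemma \ref{le:orient} for $M=U\setminus\partial\X$.

By (N1) and (N3) there is $c>0$ such that $\Haus^h_r(\partial\X\cap B_r(p))\ge c\,\mm(B_r(p))/r$ for all small $r$. For every $\delta>0$ and all small $r$ there is a $\delta$-splitting map $B_{4r}(p)\to\R^{n-1}$. Choosing first $\delta$ and then $r$ small enough, Lemma \ref{le:content} provides test functions $I=(f_1,\dots,f_{n-1})$, supported in $B_{3r}(p)$, whose closure we can assume to lie in $U$, such that
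\begin{equation}\label{eq:nonpolar}
\partial\X\cap\{J_I>0\}\quad\text{is not polar.}
\end{equation}
Define $v$ by $\la v,Z\ra:=\omega(Z,\nabla f_1,\dots,\nabla f_{n-1})$ on $M$, and $v:=0$ elsewhere. This field is bounded and has compact support. By linear algebra, for every vector field $Z$ and with $C$ depending on $I$,
\begin{equation}\label{eq:cross}
|v|^2=J_I,\qquad|v\wedge Z|\le C\sum_a|Z(f_a)| .
\end{equation}

\smallskip
\noindent\emph{Step 1: $v\in\WC$.} Let $g\in\Test(\X)$. By Lemma \ref{le:orient}, $v(g)\in W^{1,2}_\loc(\X\setminus\partial\X)$, and its differential, given by \eqref{eq:da}, is in $L^2$. Since $\Reg\cap\partial\X=\emptyset$, Lemma \ref{le:glue} with $\lambda_j=\sfd_\partial-1/j$ shows that $v(g)\in W^{1,2}(\X)$. Then \eqref{eq:da} shows that \eqref{eq:defW} holds with
\[
\la\nabla_Zv,Y\ra=\sum_a\omega(Y,\nabla f_1,\dots,\nabla_Z\nabla f_a,\dots,\nabla f_{n-1}).
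\]

\smallskip
\noindent\emph{Step 2: $N_v\ne0$.} Let $\chi_t$ be given by Lemma \ref{le:cutoff}. By \eqref{eq:cross} and by \eqref{eq:cutoff} applied to the fields $\nabla f_a$,
\begin{equation}\label{eq:wedge}
\sup_t\|v\wedge\nabla\chi_t\|_{L^2}<\infty .
\end{equation}
If $N_v=0$, then $v\in D({\rm div})$ and \eqref{eq:cutoff} applies to $v$ as well. In that case
\[
J_I|\nabla\chi_t|^2=v(\chi_t)^2+|v\wedge\nabla\chi_t|^2
\]
is bounded in $L^1$. So the functions $\chi_tJ_I$ are bounded in $W^{1,2}(\X)$. They vanish on $\partial\X$ and converge to $J_I$ in $L^2$. By Mazur's lemma $J_I=0$ q.e.\ on $\partial\X$, which contradicts \eqref{eq:nonpolar}.

\smallskip
\noindent\emph{Step 3: there is $F\in W^{2,2}(\X)$ with $N_{\nabla F}=N_v$.} The field $\chi_tv$ has compact support disjoint from $\partial\X$, so it belongs to $\HC$ by Theorem \ref{thm:GG}. Let $F_t\in D(\Delta)$ be the solution of $F_t-\Delta F_t=-\dv(\chi_tv)$. Since $\chi_tv\to v$ in $L^2$, the functions $F_t$ converge in $W^{1,2}(\X)$ to some $F$. The fields $w_t:=\chi_tv-\nabla F_t\in\HC$ satisfy
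\[
\dv w_t=-F_t,\qquad|\curl w_t|\le|\curl v|+\sqrt2\,|v\wedge\nabla\chi_t| .
\]
By \eqref{eq:wedge} and \eqref{eq:gaffney} they are bounded in $\HC$, so their $L^2$-limit $v-\nabla F$ belongs to $\HC$. Hence $\nabla F\in\WC$, that is, $F\in W^{2,2}(\X)$, and $N_{\nabla F}=N_v$.

\smallskip
By (N1) and (N3) the set $\mathcal S^{n-1}\setminus\mathcal S^{n-2}$ is infinite, so we can repeat the construction in infinitely many pairwise disjoint balls. The resulting functionals $N_v=N_{\nabla F}$ are non-zero and have disjoint supports, hence they are linearly independent. We conclude by Theorem \ref{thm:GG}.
\end{proof}

\begin{remark}[Product spaces]
Let $\X,\Y$ be non-collapsed, so that $\X\times\Y$ is non-collapsed too, and let $v=(v_{\sf x},v_{\sf y})\in\WC(T(\X\times\Y))$. In \cite[Section 4]{GR} it is shown that if $v\in\HC$, then almost all the sections $v_{\sf x}(\cdot,y)$ and $v_{\sf y}(x,\cdot)$ are in $\HC(T\X)$ and $\HC(T\Y)$ respectively. The converse follows from Theorem \ref{thm:div}. Indeed, if the sections are in $\HC$, then by (N2) their divergences are the traces of the diagonal blocks of $\nabla v$. They are therefore in $L^2(\X\times\Y)$, and $v\in D({\rm div})$ by \cite[Section 2]{GR}.
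\end{remark}

\begin{remark}[What is left open]\label{rem:open}
On a collapsed $\RCD(K,N)$ space, Propositions \ref{prop:synth} and \ref{prop:comm} remain available, but Lemma \ref{le:cone} is not. At every small scale around a point, a field might point along fibres that are too short to be detected by functions. We do not know whether this can happen on a set of positive capacity, and thus whether $\WC\cap D({\rm div})\subset\HC$ in that generality. Our arguments do not cover $\RCD(K,\infty)$ spaces.
\end{remark}

\end{document}
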